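\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A sharp uniqueness criterion for the flux of superconducting vortices through a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\bigskip
\noindent\textbf{Abstract.} {\small We consider the mean-field model of superconducting vortices in a bounded domain of $\R^n$, $n\geqslant2$, with prescribed normal velocity and incoming vorticity. We prove global solvability for bounded measurable vorticity data and determine the continuity of the normal velocity that guarantees uniqueness. The modulus $r\,\Theta(\log\frac1r)$, with $\Theta$ nondecreasing and doubling, guarantees it if and only if $\int^\infty dk/(k\Theta(k))=\infty$. In particular a Lipschitz normal velocity gives a unique solution, while under the H\"older hypotheses of the existence theorem of Antontsev and Chemetov there can be a continuum of solutions, in every domain.}

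\section{The problem and the results}\label{sec1}

A magnetic field enters a type II superconductor along thin tubes, the vortices. When they are numerous, they are described by a density $\omega$, which is transported by the gradient of the averaged field $h$, see \cite{Chap,CRS}. Let $\Omega\subset\R^n$, $n\geqslant2$, be a bounded domain with boundary $\Gamma\in C^{2+\gamma}$, $\gamma>0$, and outward normal $\vec n$. Put $\Omega_T=\Omega\times(0,T)$ and $\Gamma_T=\Gamma\times(0,T)$. Following Antontsev and Chemetov \cite{AC}, we study the problem
\begin{align}
\omega_t+\dv(\omega\vec v)=0,\qquad -\Delta h+h=\omega,\qquad \vec v=-\nabla h\quad&\text{in }\Omega_T,\label{eq1}\\
\vec v\cdot\vec n=a\ \text{ on }\Gamma_T,\qquad \omega=b\ \text{ on }\Gamma_T^-,\qquad \omega(\cdot,0)=\omega_0\quad&\text{in }\Omega,\label{eq2}
\end{align}
where $\Gamma_T^\pm=\{\pm a>0\}$. The physical dimension is $n=2$.

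The main theorem of \cite{AC} gives a bounded weak solution under the following hypotheses.

\begin{itemize}
\item[(H)] $\Gamma_T^\pm=\Gamma^\pm\times(0,T)$ with sets $\Gamma^\pm$ of positive measure; $a\in C^{\eta,\theta}(\Gamma_T)$ for some $\eta,\theta\in(0,1)$; the data $b,\omega_0$ have a common bounded extension $\breve\omega\geqslant0$ with $\breve\omega_t\in L_1(\Omega_T)$ and $\nabla\breve\omega\in L_1(0,T;L_\infty(\Omega))$.
\end{itemize}

\noindent Existence was later obtained for the full model with vortices of both signs \cite{AC2,Che,CA}. Uniqueness is known in other settings: in dimension one with constant boundary data \cite{SS}; for bounded solutions of the analogous equation in the whole space \cite{LZ,SV,Due}; and for a gradient flow formulation in which $h$ is constant on $\Gamma$ and vortices do not leave $\overline\Omega$ \cite{AS,Mai}. For the planar Euler equations with inflow and outflow, uniqueness of solutions with bounded vorticity was proved in a rectangle in \cite{WP}, and in \cite{NS} when $a$ is $C^{1+\alpha}$ in space and keeps its sign on each component of $\Gamma$. We know of no published result on uniqueness for (\ref{eq1})--(\ref{eq2}) with $n\geqslant2$.

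In this article we weaken (H) in the existence theorem, and we find the exact modulus of continuity of $a$ at which uniqueness is lost.

\medskip
\textbf{Terminology and notations.} We write $a^\pm=\max(\pm a,0)$ and $d(x)=\operatorname{dist}(x,\Gamma)$, and $\|\cdot\|_\infty$ is the supremum norm. Lebesgue, Sobolev and H\"older spaces are denoted by $L_q$, $W^l_q$, $C^l$. For $w\in L_\infty(\Omega)$ we put
\[
\|w\|_*=\sup\Bigl\{\int_\Omega w\phi\,dx:\ \phi\in C_0^\infty(\R^n),\ \|\phi\|_{W^1_1(\R^n)}\leqslant1\Bigr\}.
\]
On bounded subsets of $L_\infty(\Omega)$ this norm induces the weak-$*$ topology.

\medskip
\textbf{Regularity of data.} Throughout, $\Theta:[0,\infty)\to[1,\infty)$ is nondecreasing and $\Theta(2k)\leqslant C\Theta(k)$. Hence, for some $c\geqslant0$,
\begin{equation}\label{grow}
\Theta(k+k')\leqslant C(1+k')^c\,\Theta(k),\qquad k,k'\geqslant0 .
\end{equation}
Let $\mu(r)=r\,\Theta(\log^+\frac1r)$. By (\ref{grow}), $\mu(r)\leqslant C\mu(r')$ for $r\leqslant r'$. The space $C_\Theta(\Gamma)$ is defined by the norm
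\[
\|a\|_\Theta=\|a\|_\infty+\sup_{x\neq y}\frac{|a(x)-a(y)|}{\mu(|x-y|)} .
\]
It is $\Lip(\Gamma)$ for $\Theta=1$, and it is always contained in $C^\eta(\Gamma)$ for all $\eta<1$. The decisive condition is
\begin{equation}\label{osg}
\int_1^\infty\frac{dk}{k\,\Theta(k)}=\infty,\qquad\text{that is,}\qquad\int_0^{1/2}\frac{dr}{\mu(r)\log(1/r)}=\infty .
\end{equation}

\begin{definition}\label{def1}
Let $a\in L_1(\Gamma_T)$. A bounded weakly-$*$ continuous map $\omega:[0,T]\to L_\infty(\Omega)$ with $\omega(0)=\omega_0$ is a weak solution of (\ref{eq1})--(\ref{eq2}) if there is $\bar\omega\in L_\infty(\Gamma_T)$, equal to $b$ on $\Gamma_T^-$, such that
\begin{equation}\label{weak}
\int_\Omega\omega\psi\,dx\Big|_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int_\Omega\omega(\psi_t+\vec v\cdot\nabla\psi)\,dx\,dt-\int_{t_0}^{t_1}\!\!\int_\Gamma a\,\bar\omega\,\psi\,dS\,dt
\end{equation}
for all $0\leqslant t_0<t_1\leqslant T$ and $\psi\in C^1(\overline\Omega_T)$. Here $\vec v=-\nabla h$, and $h$ is the solution (\ref{rep}) of the Neumann problem.
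\end{definition}

\begin{remark}
Under {\rm(H)} this is the notion of solution of \cite{AC}, where only test functions vanishing on $\Gamma_T\setminus\Gamma_T^-$ are used (the boundary integral is printed there with the opposite sign). Indeed, $\vec v$ is then bounded and continuous in $x\in\overline\Omega$. Test with $\psi\min(1,d/\sigma)$ and let $\sigma\to0$. This gives (\ref{weak}), with $\bar\omega$ a weak-$*$ limit of the averages of $\omega$ over normal segments of length $\sigma$. Comparing the two identities, we get $\bar\omega=b$ on the open set $\Gamma_T^-$. The converse is clear.
\end{remark}

Our results are the following three theorems. In the first two, no restriction is placed on the sets $\Gamma_T^\pm$.

\begin{teo}\label{teo1}
Let $\omega_0,b$ be measurable with values in $[0,\aleph]$. Let $a\in L_1(\Gamma_T)$ and $a^-\in L_1(0,T;L_q(\Gamma))$ for some $q\in(n-1,\infty)$. Then there is a weak solution such that
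\begin{equation}\label{bound}
0\leqslant\omega,\ \bar\omega\leqslant\aleph\exp\Bigl(C_q\int_0^t\|a^-\|_{L_q(\Gamma)}\,dt'\Bigr).
\end{equation}
\end{teo}

\begin{teo}\label{teo2}
Let $\Theta$ satisfy (\ref{osg}) and let $a\in L_1(0,T;C_\Theta(\Gamma))$. Then the weak solution is unique. Moreover, among weak solutions with the same $a,b$ and a common bound for $|\omega|,|\bar\omega|$, the map $\omega_0\mapsto\omega(t)$ is uniformly continuous in the norm $\|\cdot\|_*$, uniformly in $t\in[0,T]$.
\end{teo}

\begin{teo}\label{teo3}
Let $\Theta$ violate (\ref{osg}). For every $\Omega$ and $T>0$ there are data
\[
\omega_0=0,\qquad b=b(t)\in C^\infty[0,T],\qquad a\in L_\infty(0,T;C_\Theta(\Gamma)),
\]
with $a\in C^\infty([0,T];C^\eta(\Gamma))$ for all $\eta<1$, which satisfy {\rm(H)} for all $\eta,\theta\in(0,1)$ and for which (\ref{eq1})--(\ref{eq2}) has a continuum of nonnegative weak solutions.
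\end{teo}

Thus \emph{uniqueness holds for all data with $a\in L_\infty(0,T;C_\Theta(\Gamma))$ if and only if (\ref{osg}) holds.} It holds for the moduli $r$ and $r\log\log\frac1r$. It fails for $r(\log\log\frac1r)^{1+\varepsilon}$, for $r\log\frac1r$ and for every $r^\eta$ with $\eta<1$.

\begin{remark}
The sharpness of Osgood's condition for the linear continuity equation was shown in \cite{CK,LLT}, with freely chosen velocity fields. Theorem \ref{teo3} is of a different nature. Only the normal velocity is at our disposal, and the resulting fields have bounded divergence and lie in $L_\infty(0,T;W^1_q(\Omega))$ for all $q<\infty$. The loss of uniqueness comes from the coupling of $\omega$ and $h$. In our example $a$ depends on time and $\Gamma^\pm$ have infinitely many components. We do not decide the case of a time-independent H\"older function $a$.
\end{remark}

The proofs are divided into four steps.

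$1^{st}$ step: in section \ref{sec2} we estimate the velocity.

$2^{nd}$ step: in section \ref{sec3} we prove Theorem \ref{teo1}. As in \cite{AC}, we use viscosity and a fixed point argument, but with a flux boundary condition.

$3^{rd}$ step: in section \ref{sec4} we prove Theorem \ref{teo2} by duality. The estimate of the dual problem is in the spirit of the $BV$ estimate of \cite{BLN}, and the use of a large parameter $p$ goes back to Yudovich \cite{Yud}.

$4^{th}$ step: in sections \ref{sec5} and \ref{sec6} we construct boundary data that amplify an arbitrarily small mass of vortices, and we deduce Theorem \ref{teo3}.

\section{Auxiliary assertions. The Neumann problem}\label{sec2}

Let $K$ be the Green function of $-\Delta+1$ with the Neumann condition. Then
\begin{equation}\label{rep}
h(x)=\int_\Omega K(x,y)\,\omega(y)\,dy-\int_\Gamma K(x,y)\,a(y)\,dS_y ,
\end{equation}
and we split the velocity accordingly: $\vec v=\vec v[\omega]+\vec v_\Gamma[a]$. It is classical that $K$ is symmetric and nonnegative, that $\int_\Omega K(x,y)\,dy=1$, and that $K\leqslant C|x-y|^{2-n}$ for $n>2$, with a logarithmic bound for $n=2$. Also
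\begin{equation}\label{ker}
|\nabla_xK|\leqslant C|x-y|^{1-n},\qquad|\nabla_x^2K|+|\nabla_x\nabla_yK|\leqslant C|x-y|^{-n}.
\end{equation}
See \cite[section 2]{AC} for the first bound in (\ref{ker}); the second follows from it by rescaled Schauder estimates \cite{Lie}. Consequently, for $\omega\geqslant0$ and $q>n-1$,
\begin{gather}
h\leqslant\|\omega\|_\infty+C_q\|a^-\|_{L_q(\Gamma)},\qquad\|h\|_{W^1_1(\Omega)}\leqslant C\bigl(\|\omega\|_{L_1(\Omega)}+\|a\|_{L_1(\Gamma)}\bigr),\label{hmax}\\
\|\vec v[\omega]\|_\infty\leqslant C\|\omega\|_\infty^{1-1/n}\|\omega\|_{L_1(\Omega)}^{1/n}.\label{small}
\end{gather}
If $\omega$ is bounded and $a$ is H\"older continuous, then $\vec v\in C(\overline\Omega)$ and $\vec v\cdot\vec n=a$ on $\Gamma$.

\begin{lemma}\label{lem1}
For all sufficiently large $p$ and all $x,y\in\overline\Omega$,
\begin{align}
|\vec v(x)-\vec v(y)|&\leqslant C\bigl(\|\omega\|_\infty+\|a\|_\Theta\bigr)\,p\,\Theta(p)\,\bigl(|x-y|+e^{-p}\bigr),\label{mod}\\
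\|\vec v[w]\|_\infty&\leqslant C\bigl(p\|w\|_*+e^{-p}\|w\|_\infty\bigr).\label{log}
\end{align}
\end{lemma}

\pf By (\ref{ker}) the field $\vec v[\omega]$ is log-Lipschitz, so it satisfies (\ref{mod}). Let $\|a\|_\Theta=1$, let $x\in\Omega$, let $x^*\in\Gamma$ be a nearest point to $x$, and put $l=\log^+(1/d(x))$. For $y\in\Gamma$ we have $|y-x^*|\leqslant2|x-y|$, and therefore $|a(y)-a(x^*)|\leqslant C|x-y|\Theta(l)$. The field $\vec v_\Gamma[1]$ belongs to $C^1(\overline\Omega)$. Writing $a=a(x^*)+(a-a(x^*))$, we get
\[
|\nabla\vec v_\Gamma[a](x)|\leqslant C+C\,\Theta(l)\int_\Gamma|x-y|^{1-n}dS_y\leqslant C(1+l)\Theta(l).
\]
Hence $\vec v_\Gamma[a]$ has Lipschitz constant at most $Cp\,\Theta(p)$ on $\{d\geqslant e^{-p}\}$. Any other point is joined to this set by a normal segment. Along it the field varies by at most
\[
C\int_p^\infty(1+l)\Theta(l)e^{-l}dl\leqslant Cp\,\Theta(p)e^{-p},
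\]
by (\ref{grow}). This proves (\ref{mod}).

For (\ref{log}), cut off $\nabla_xK(x,\cdot)$ smoothly at distance $e^{-p}$ from $x$. The inner part has $L_1$ norm at most $Ce^{-p}$. The outer part has $W^1_1(\Omega)$ norm at most $Cp$, and it extends to $\R^n$ with a comparable norm. \qed

\section{Construction of solutions}\label{sec3}

We extend $b$ by zero to $\Gamma_T$ and begin with a compactness statement.

\begin{lemma}\label{lem2}
Let $a_k\to a$ in $L_1(\Gamma_T)$ and $\vec r_k\to0$ in $L_1(\Omega_T)$. Let uniformly bounded $\omega_k,\bar\omega_k$ satisfy Definition \ref{def1} with the data $a_k,b$ and with $\omega_k\vec v_k+\vec r_k$ in place of $\omega\vec v$. Then, along a subsequence, $\omega_k(t)\rightharpoonup\omega(t)$ weakly-$*$ for every $t$, and $\omega$ is a weak solution with the data $a,b,\omega(0)$.
\end{lemma}

\pf By (\ref{weak}) and (\ref{hmax}), the functions $t\mapsto\int_\Omega\omega_k\psi\,dx$ are equicontinuous for each $\psi\in C^1(\overline\Omega)$. So we may assume that $\omega_k(t)\rightharpoonup\omega(t)$ for every $t$ and that $\bar\omega_k\rightharpoonup\bar\omega$. By (\ref{ker}), $\vec v[\omega_k]\to\vec v[\omega]$ pointwise and boundedly. By (\ref{hmax}), $\vec v_\Gamma[a_k]\to\vec v_\Gamma[a]$ in $L_1(\Omega_T)$. Thus (\ref{weak}) passes to the limit. The measure of $\{a<0\leqslant a_k\}$ tends to zero, so $\bar\omega=b$ on $\Gamma_T^-$. \qed

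\noindent\textbf{Proof of Theorem \ref{teo1}.} Take nonnegative Lipschitz functions $f_k\to a^+$ in $L_1(\Gamma_T)$ and $g_k\to a^-$ in $L_1(0,T;L_q(\Gamma))$. Put $a_k=f_k-g_k$, $\nu=1/k$ and
\[
M(t)=\aleph\exp\Bigl(C_q\int_0^t\|g_k\|_{L_q(\Gamma)}dt'\Bigr).
\]
Let $\mathcal M$ be the set of $\tilde\omega\in L_2(\Omega_T)$ with $0\leqslant\tilde\omega\leqslant M(t)$. Given $\tilde\omega\in\mathcal M$, define $\tilde h$ and the bounded field $\tilde v=-\nabla\tilde h$ by (\ref{rep}) from $\tilde\omega$ and $a_k$. Let $\omega$ be the variational solution of the linear problem
\begin{equation}\label{visc}
\begin{gathered}
\omega_t+\dv(\omega\tilde v)+M\omega=\nu\Delta\omega+M\tilde\omega,\qquad\omega(0)=\omega_0,\\
\nu\,\partial_{\vec n}\,\omega+a_k^-(\omega-b)=0\quad\text{on }\Gamma_T.
\end{gathered}
\end{equation}
Zero is a subsolution of (\ref{visc}). The function $M(t)$ is a supersolution, because $\dv\tilde v=\tilde\omega-\tilde h$ and, by (\ref{hmax}),
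\[
M'+M\dv\tilde v+M^2-M\tilde\omega=M'+M(M-\tilde h)\geqslant0 .
\]
Hence $\omega\in\mathcal M$. For fixed $k$, the energy estimate bounds $\omega$ in $L_2(0,T;W^1_2(\Omega))$ and $\omega_t$ in the dual space, uniformly on $\mathcal M$. By the Aubin--Lions lemma and uniqueness for (\ref{visc}), the map $\tilde\omega\mapsto\omega$ is compact and continuous in $L_2(\Omega_T)$. Schauder's theorem gives a fixed point $\omega_k$.

The outward flux $(\omega_k\vec v_k-\nu\nabla\omega_k)\cdot\vec n$ equals $a_k^+\omega_k-a_k^-b$. Testing the equation with $\omega_k$ and using (\ref{hmax}), we get $\nu\|\nabla\omega_k\|^2_{L_2(\Omega_T)}\leqslant C$, uniformly in $k$. Now apply Lemma \ref{lem2} with $\vec r_k=-\nu\nabla\omega_k$, where $\bar\omega_k=b$ on $\{a_k<0\}$ and $\bar\omega_k$ is the trace of $\omega_k$ elsewhere. The bound (\ref{bound}) is preserved in the limit. \qed

\section{Estimate of the difference of two solutions}\label{sec4}

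In this section $a\in L_1(0,T;C_\Theta(\Gamma))$, and $\omega_1,\omega_2$ are weak solutions with the same $a,b$. The constants $C$ may depend on a bound for $|\omega_i|,|\bar\omega_i|$. We put $w=\omega_1-\omega_2$ and $y(t)=\|w(t)\|_*$.

\begin{lemma}\label{lem3}
Let $\vec V\in L_1(0,T;C^1(\R^n))$ be supported in a fixed ball, and let $B(t)\geqslant(n+1)\|\nabla\vec V(t)\|_\infty$ be integrable. Then for $t_0<t$
\begin{equation}\label{dual}
y(t)\leqslant Ce^{\int_{t_0}^tB}\,y(t_0)+C\int_{t_0}^te^{\int_s^tB}\sum_{i=1}^2\|(\vec v_i-\vec V)(s)\|_{C(\overline\Omega)}\,ds .
\end{equation}
\end{lemma}

\pf By approximation we may assume that $\vec V$ is smooth in $(x,t)$ and that $B=(n+1)\|\nabla\vec V\|_\infty$. Let $X(r;s,x)$ be its flow. Let $\varrho\in C^2(\R^n)$ be a nondecreasing function of $\operatorname{dist}(x,\Omega)$ which vanishes exactly on $\overline\Omega$ and is constant outside a thin neighbourhood of $\overline\Omega$. There is a field $\vec e\in C_0^1(\R^n)$ with $|\vec e\,|\leqslant1$ and $\vec e\cdot\nabla\varrho=|\nabla\varrho|$. Integration by parts gives, with $C_0=1+\|\dv\vec e\,\|_\infty$,
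\begin{equation}\label{calib}
\int_{\R^n}|\phi||\nabla\varrho|\leqslant\int_{\R^n}\varrho|\nabla\phi|+C_0\int_{\R^n}\varrho|\phi|,\qquad\phi\in C_0^1(\R^n).
\end{equation}

Fix $\phi_*\in C_0^\infty(\R^n)$ with $\|\phi_*\|_{W^1_1}\leqslant1$. For $N>0$ and $s\leqslant t$ put
\[
\phi(x,s)=\phi_*(X(t;s,x))\exp\Bigl(-N\int_s^t\varrho(X(r;s,x))\,dr\Bigr).
\]
Then $\phi_s+\vec V\cdot\nabla\phi=N\varrho\phi$. From this equation and its gradient,
\begin{align*}
\frac d{ds}\int_{\R^n}|\phi|&\geqslant-B\int_{\R^n}|\phi|+N\int_{\R^n}\varrho|\phi|,\\
\frac d{ds}\int_{\R^n}|\nabla\phi|&\geqslant-B\int_{\R^n}|\nabla\phi|+N\int_{\R^n}\varrho|\nabla\phi|-N\int_{\R^n}|\phi||\nabla\varrho| .
\end{align*}
Multiply the first inequality by $C_0$ and add the second. By (\ref{calib}) the terms containing $N$ have a nonnegative sum. Together with the trace inequality this gives, uniformly in $N$,
\begin{equation}\label{bv}
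\|\phi(s)\|_{W^1_1(\R^n)}+\|\phi(s)\|_{L_1(\Gamma)}\leqslant Ce^{\int_s^tB}.
\end{equation}

Since $\varrho=0$ in $\Omega$, the identity (\ref{weak}) yields
\begin{align*}
\int_\Omega w\phi\,dx\Big|_{t_0}^t={}&\int_{t_0}^t\!\int_\Omega\bigl[\omega_1(\vec v_1-\vec V)-\omega_2(\vec v_2-\vec V)\bigr]\cdot\nabla\phi\,dx\,ds\\
&-\int_{t_0}^t\!\int_\Gamma a^+(\bar\omega_1-\bar\omega_2)\phi\,dS\,ds .
\end{align*}
At a boundary point where $\vec V\cdot\vec n>0$, the trajectory leaves $\overline\Omega$ at once, so $\phi\to0$ boundedly as $N\to\infty$. At the other boundary points, $a^+=(\vec v_2\cdot\vec n)^+\leqslant|\vec v_2-\vec V|$. We apply (\ref{bv}), let $N\to\infty$, and take the supremum over $\phi_*$. \qed

\noindent\textbf{Proof of Theorem \ref{teo2}.} Let $\lambda(t)=1+\|a(t)\|_\Theta$ and let $p$ be large. Extend $\vec v_2$ to $\R^n$ by reflection across $\Gamma$ and a cut-off, and mollify it at the scale $e^{-p}$. By (\ref{mod}) the resulting field $\vec V$ satisfies the hypotheses of Lemma \ref{lem3} with $B=C\lambda\,p\,\Theta(p)$, and $|\vec v_2-\vec V|\leqslant CBe^{-p}$. By (\ref{log}), $|\vec v_1-\vec v_2|\leqslant C(py+e^{-p})$. Therefore $z(t)=y(t)\exp(-\int_{t_0}^tB)$ satisfies
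\[
z(t)\leqslant C\bigl(y(t_0)+e^{-p}\bigr)+Cp\int_{t_0}^tz\,ds ,
\]
and Gronwall's inequality gives
\[
y(t)\leqslant C_1\bigl(y(t_0)+e^{-p}\bigr)\exp\Bigl(C_1\,p\,\Theta(p)\int_{t_0}^t\lambda\,ds\Bigr).
\]
Take $p=2^i$ with $i$ large. If $y(t_0)\leqslant\exp(-2^i)$, then $y(t)\leqslant\exp(-2^{i-1})$ as long as $\int_{t_0}^t\lambda\leqslant1/(4C_1\Theta(2^i))$.

Condition (\ref{osg}) says that $\sum_i1/\Theta(2^i)=\infty$. So for each large $i_1$ there is $i_2$ with
\[
\sum_{i_1<i\leqslant i_2}\frac1{4C_1\Theta(2^i)}\geqslant\int_0^T\lambda\,ds .
\]
By iteration, $y(0)\leqslant\exp(-2^{i_2})$ implies $y\leqslant\exp(-2^{i_1})$ on $[0,T]$. This proves both assertions. \qed

\section{Amplification of a small mass of vortices}\label{sec5}

From now on $\int_1^\infty dk/(k\Theta(k))<\infty$. The data will act in successive stages near one point of $\Gamma$, at scales that increase with time. We first describe the idea of one stage.

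A lattice of thin drops of vorticity is injected next to the mass left by the preceding stage. A straining flow contracts everything along the boundary, and then expands it again. During the contraction the old mass repels the drops, and the expansion magnifies this displacement. Finally, sinks are opened at the places where the drops would arrive in the absence of the old mass. So the drops, which are much heavier than the old mass, are removed if it was absent and survive if it was present.

\subsection{Trajectories and the half-space approximation}

\begin{lemma}\label{lem4}
Let $\omega$ be a weak solution on $[t',t'']$ with $\omega,\bar\omega\geqslant0$ and $a\in L_\infty(t',t'';\Lip(\Gamma))$. There is a finite measure $\Pi$ on the integral curves $X:[t^-,t^+]\to\overline\Omega$ of $\vec v$ with the following properties.

1) The initial points are distributed as $\omega(t')\,dx$ at time $t'$, plus $a^-b\,dS\,dt$.

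2) The final points are distributed as $\omega(t'')\,dx$ at time $t''$, plus $a^+\bar\omega\,dS\,dt$.

3) For a.e.\ $t$, the points $X(t)$ of the curves defined at time $t$ are distributed as $\omega(t)\,dx$.
\end{lemma}

\pf We use Smirnov's theorem \cite[Theorem C]{Smi}, see also \cite[Theorem 5.1]{PS}. Let $J$ be a finite vector measure whose divergence is a finite measure. Assume that there is no divergence-free $J_0\neq0$ with $|J|=|J_0|+|J-J_0|$. The theorem states that $J$ and $|J|$ are the integrals, with respect to one measure $\Pi$, of the tangent measures and the length measures of simple rectifiable curves, and that the initial and final points of these curves are distributed as $(\dv J)^+$ and $(\dv J)^-$.

Take $J=(\omega\vec v,\omega)$ in $\Omega\times(t',t'')$, extended by zero. By (\ref{weak}), $(\dv J)^\pm$ are the measures in 1) and 2). Any $J_0$ as above equals $\vartheta J$ with $0\leqslant\vartheta\leqslant1$, and testing $\dv J_0=0$ with the function $t$ gives $J_0=0$. The curves are tangent to $(\vec v,1)$, so they can be parametrized by time. Then 3) is the last component of the decomposition of $J$. \qed

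We call these curves \emph{particles}, and their $\Pi$-measure \emph{mass}. Sets of zero mass are ignored.

Let $0\in\Gamma$ and let $\Omega$ be given near $0$ by $x_n>\varphi(x')$, where $\varphi(0)=0$ and $\nabla\varphi(0)=0$. The coordinates $z=(x',x_n-\varphi(x'))$ preserve volume. We represent $a$ by $\alpha=a\sqrt{1+|\nabla\varphi|^2}$, so that $a\,dS=\alpha\,dz'$. Particles move with the velocity $\dot z=u=-G\nabla_zh$, where $G=(D_xz)(D_xz)^{\mathrm T}$ is of class $C^1$ and $G(0)$ is the identity matrix $\mathrm{Id}$.

For the Laplace equation in the half-space $z_n>0$, the corresponding velocities are
\begin{gather*}
U[f](z)=\int\mathcal K(z,y)f(y)\,dy,\qquad U_\Gamma[\alpha](z)=-\int\mathcal K(z,(y',0))\,\alpha(y')\,dy',\\
\mathcal K(z,y)=\frac1{|\mathbb S^{n-1}|}\Bigl(\frac{z-y}{|z-y|^n}+\frac{z-\bar y}{|z-\bar y|^n}\Bigr),\qquad\bar y=(y',-y_n).
\end{gather*}
A prime on a vector denotes its first $n-1$ components.

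\begin{lemma}\label{lem5}
Let $f$ and $\alpha$ be supported in $\{|z|\leqslant r\}$ with $r$ small, and let $u$ be the velocity they generate in $\Omega$. In a fixed neighbourhood of $0$,
\[
|u-U[f]-U_\Gamma[\alpha]|\leqslant Cr^{7/4}\bigl(\|f\|_\infty+\Lip\alpha\bigr).
\]
\end{lemma}

\pf Assume that $\|f\|_\infty+\Lip\alpha\leqslant1$. Let $h_0$ be the Newtonian (for $n=2$, logarithmic) potential with $-\nabla h_0=U[f]+U_\Gamma[\alpha]$. By scaling, for $|z|\leqslant3r$ we have $|\nabla h_0|\leqslant Cr$, and the $C^{1/4}$ seminorm of $\nabla h_0$ is at most $Cr^{3/4}$. For $|z|\geqslant2r$ we have $|\nabla^ih_0|\leqslant Cr^n|z|^{2-n-i}$, $i=1,2$. Also $|h_0|\leqslant Cr^2\log\frac1r$ on bounded sets.

Let $\chi$ be a fixed cut-off function, equal to $1$ near $0$, and let $H=h-\chi h_0$. For every test function $\psi$,
\[
\int_\Omega(\nabla_xH\cdot\nabla_x\psi+H\psi)\,dx=\int(F_1\cdot\nabla_z\psi+F_0\psi)\,dz,
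\]
where $F_1=-\chi(G-\mathrm{Id})\nabla h_0-h_0G\nabla\chi$ and $F_0=\nabla h_0\cdot\nabla\chi-\chi h_0$. Since $|G-\mathrm{Id}|\leqslant C|z|$, we have $\|F_1\|_{C^{1/4}}+\|F_0\|_\infty\leqslant Cr^{7/4}$. The Schauder estimate for the conormal problem \cite[Chapter 5]{Lie} gives $\|\nabla H\|_\infty\leqslant Cr^{7/4}$. It remains to note that $u+\nabla h_0=-G\nabla H-(G-\mathrm{Id})\nabla h_0$ where $\chi=1$. \qed

\begin{lemma}\label{lem6}
Let all supports and points below lie in $\{|z|\leqslant10\}$, and put $\ell(r)=\log(2+1/r)$.

1) If $0\leqslant f\leqslant\beta$ and $f=0$ for $z_n>r$, then $|U[f]|\leqslant C\beta r\ell(r)$. The bound (\ref{small}) also holds for $U$.

2) Let $0\leqslant f^1,f^2\leqslant\beta$ be the densities of the images of one measure under maps $Y^1,Y^2$. If $|Y^1-Y^2|\leqslant r$ and $|z^1-z^2|\leqslant r$, then $|U[f^1](z^1)-U[f^2](z^2)|\leqslant C\beta r\ell(r)$.

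3) If $|\alpha|\leqslant g$ and $\Lip\alpha\leqslant g/\rho$ with $\rho\leqslant1$, then $|U_\Gamma[\alpha]|\leqslant Cg\ell(\rho)$. The last component of $U_\Gamma[\alpha]$ is minus the Poisson integral of $\alpha$, and it differs from $-\alpha(z')$ by at most $Cg\,z_n\ell(z_n)/\rho$.
\end{lemma}

\pf 1) The integral of $|\mathcal K|$ in $y'$ is at most $C\ell(|z_n-y_n|)$, and we integrate this in $y_n$. The last assertion follows from $|\mathcal K|\leqslant C|z-y|^{1-n}$.

2) The points with $|z^1-Y^1|\leqslant4r$ contribute at most $C\beta r$ to each of the two fields. For the other points the two kernels differ by at most $Cr|z^1-Y^1|^{-n}$.

3) The tangential part of the kernel is odd in $z'-y'$, so we may subtract $\alpha(z')$ in the region $|z'-y'|<\rho$. This region then contributes at most $Cg$, and the rest at most $Cg\ell(\rho)$. For the last assertion, integrate $g\min(2,|z'-y'|/\rho)$ against the Poisson kernel. \qed

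\subsection{Choice of the data}

\textbf{Fixed objects.} With $i$ running over all sufficiently large integers, let
\[
\Gamma^-=\bigcup_i\{4^{-i}<|z'|<2\cdot4^{-i}\},\qquad\Gamma^+=\bigcup_i\{2\cdot4^{-i}<|z'|<4^{1-i}\}.
\]
Let $P^-,P^+\geqslant0$ be smooth radial functions on $\R^{n-1}$, with compact supports in $\{1<|y'|<2\}$ and $\{2<|y'|<4\}$ respectively. We normalize them by $2\int|y'|^{-n}P^\pm dy'=(n-1)|\mathbb S^{n-1}|$. Differentiating under the integral sign, we find that near $0$
\begin{equation}\label{strain}
U_\Gamma[P^\pm](z)=Sz+O(|z|^2),\qquad S=\operatorname{diag}(1,\dots,1,1-n).
\end{equation}
Let $P$ be a smooth even function on $\R^{n-1}$, supported in the unit ball, with $0\leqslant P\leqslant1$ and $P=1$ for $|y'|\leqslant\frac12$. Let $\sigma$ be smooth and nondecreasing, with $\sigma=0$ on $(-\infty,\frac13]$ and $\sigma=1$ on $[\frac23,\infty)$. Let $\chi\in C_0^\infty(0,1)$ satisfy $0\leqslant\chi\leqslant1$ and $\chi=1$ on $[\frac13,\frac23]$.

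Let $Q\subset\{y'\in\R^{n-1}:y_1>1,\ |y'|<2\}$ be a closed cube. There are constants $0<c_1<c_2$ such that
\begin{equation}\label{c12}
\mathcal K_1(z,y)\geqslant c_1,\qquad|\mathcal K(z,y)|\leqslant c_2
\end{equation}
for $z$ near $Q\times\{0\}$ and $y$ near $0$, where $\mathcal K_1$ is the first component of $\mathcal K$. Put $\theta_0=c_1/(40c_2)$. Fix $\kappa>0$ such that the points of $Q$ within distance $\kappa$ of $\partial Q$ make up less than the fraction $\theta_0/2$ of its volume.

\medskip
\textbf{Parameters.} Let $\varepsilon=(10(n+2))^{-2}$, $p_0=1$ and $p_{j+1}=p_j+\lceil\varepsilon p_j\rceil$. Put
\[
L_j=4^{-p_j},\qquad\tau_j=\frac1{\Theta(p_j)},\qquad t_j=4\sum_{i\geqslant j}\tau_i .
\]
The series converges, because $\tau_j\log(1+\varepsilon)\leqslant\int_{p_{j-1}}^{p_j}dk/(k\Theta(k))$. \emph{Stage $j$} is the interval $[t_{j+1},t_j]$, so $j$ decreases as time increases. We use only $j\geqslant j_0$, where $j_0$ is so large that $t_{j_0}<T$ and all the asymptotic relations below hold. The index $j$ is usually omitted. Define
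\[
\delta=\frac{L_{j+1}}{L_j},\quad\xi=\delta^{n+2},\quad\beta=\xi^{n+1},\quad g=\beta^3,\quad m=\beta g\,\xi^{n-1}|Q|\int P\,dy' .
\]
The symbol $o(\cdot)$ refers to $j\to\infty$. The letter $\Lambda$ denotes any quantity bounded by $Cp^C$. By (\ref{grow}), $1/\tau\leqslant\Lambda$. Since $L^\varepsilon/4\leqslant\delta\leqslant L^\varepsilon$, we have $\Lambda\delta=o(1)$ and $L^{1/6}\leqslant g^3$.

Let $m_-=m_{j+1}\delta^n$ and $R=m/m_-$. We have $m=C\delta^E$ with $E=(n+2)(5n+3)$ and $\varepsilon E<1$. Also $1\leqslant\delta_j/\delta_{j+1}\leqslant4\delta_j^{-\varepsilon}$. Hence
\begin{equation}\label{R}
\delta^{-n}\leqslant R\leqslant\delta^{-n-1},\qquad R\xi\leqslant\delta,\qquad L=o(m_-).
\end{equation}
Moreover $\beta_{j+1}=o(\beta_j)$.

Within the stage we count time from $t_{j+1}$, so that $t\in[0,4\tau]$, and we put $\sigma_i(t)=\sigma(t/\tau-i)$ for $i=0,1,2,3$. Define
\[
A_*=(\xi/g)^{1/n},\qquad\log A(t)=\sigma_1(t)\log A_*-\sigma_2(t)\log(2A_*),\qquad I=\int_\tau^{3\tau}A^n\,dt .
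\]
Thus $A$ rises from $1$ to $A_*$ and then falls to $\frac12$. We have $A^ng\leqslant\xi$ and $\frac23\tau\xi/g\leqslant I\leqslant2\tau\xi/g$. The radius of the drops and their spacing are
\[
\rho=c_1Im_-/20,\qquad s=\rho/\xi .
\]
So $\rho$ is comparable to $\tau\beta\xi^n/R$, and (\ref{R}) gives
\begin{equation}\label{rho}
\beta^2\leqslant\rho\leqslant\beta\xi,\qquad g\leqslant\beta\rho,\qquad Im\leqslant CR\rho\leqslant C\delta s .
\end{equation}

\medskip
\textbf{The data in stage $j$.} Lengths are now measured in the unit $L$ and masses in the unit $L^n$. A boundary function $\alpha(z')$ then stands for $L\alpha(z'/L)$ in the original units. This scaling preserves densities, time, Lipschitz constants and the formulae for $U$ and $U_\Gamma$.

Let $\mathcal L=Q\cap s\mathbb Z^{n-1}$ and
\[
F(z')=g\sum_{c\in\mathcal L}P\Bigl(\frac{z'-c}\rho\Bigr),\qquad f^0=\beta\,\mathbf 1_{\{0<z_n<F(z')\}} .
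\]
The mass of $f^0$ is $(1+o(1))m$. A point $c\in\mathcal L$ is called \emph{inner} if $\operatorname{dist}(c,\partial Q)>\kappa$. For an inner point $c$, let $f^0_c$ be the part of $f^0$ formed by the drops whose centres are at distance greater than $\kappa$ from $c$, and put
\begin{equation}\label{dc}
d_c=\int_\tau^{3\tau}A^n\int\mathcal K'\bigl((c,0),(y',A^ny_n)\bigr)f_c^0(y)\,dy\,dt .
\end{equation}
By (\ref{rho}), $|d_c|\leqslant CIm=o(s)$.

Let $W^\pm$ be the arithmetic mean of the functions $4^iP^\pm(4^{-i}z')$ over the integers $i\in[p/5,3p/10]$. These functions have disjoint supports. Together with (\ref{strain}) this gives
\begin{equation}\label{W}
\Lip W^\pm\leqslant C/p,\qquad U_\Gamma[W^\pm](z)=Sz+O(L^{1/5})\quad\text{for }|z|\leqslant10 .
\end{equation}
We set $b=\beta\chi(t/\tau)$ and $\alpha_j=\alpha^{in}+\alpha^{str}+\alpha^{out}$, where
\begin{gather*}
\alpha^{in}=-\dot\sigma_0F,\qquad\alpha^{str}=-\dot\sigma_1\log A_*\;W^-+\dot\sigma_2\log(2A_*)\;W^+,\\
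\alpha^{out}=4g\,\dot\sigma_3\sum_{c\ \text{inner}}P\Bigl(\frac{z'/2-c-d_c}{4\rho}\Bigr).
\end{gather*}
The negative terms are supported in $\Gamma^-$ and the positive terms in $\Gamma^+$.

\medskip
\textbf{The complete data.} We return to the original units. Let $a_j$ be the function represented by $\alpha_j$. It is zero outside stage $j$ and near its ends. To make the signs strict, take $a_0\in\Lip(\Gamma)$ which is positive on $\Gamma^+$, negative on $\Gamma^-$ and zero elsewhere. Take also $e\in C^\infty[0,T]$ with $e(t)>0$ for $t>0$ and $e\leqslant L_j^{3n}$ in stage $j$. Put
\[
a=e(t)a_0+\sum_{j\geqslant j_0}a_j,\qquad\omega_0=0,\qquad b=0\ \text{ for $t=0$ and for }t\geqslant t_{j_0}.
\]

\begin{lemma}\label{lem7}
These data have the regularity stated in Theorem \ref{teo3} and satisfy {\rm(H)}.
\end{lemma}

\pf The function $a_j$ is supported in $\{|z'|\leqslant r\}$ with $r=4L^{7/10}$. Since $\log A_*\leqslant Cp$ and $g\leqslant\rho$, (\ref{W}) gives $\Lip(\partial_t^ka_j)\leqslant C_k\tau^{-k-1}$. As $\log(1/r)\geqslant p/2$, we obtain
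\[
|a_j(x)-a_j(y)|\leqslant C\,\Theta(p)\min(|x-y|,r)\leqslant C\mu(|x-y|).
\]
Thus $a\in L_\infty(0,T;C_\Theta(\Gamma))$. In stage $j$ we also have $\|\partial_t^ka_j\|_{C^\eta}\leqslant\Lambda r^{1-\eta}$ and $|\partial_t^kb|\leqslant\Lambda\beta$, and both bounds tend to zero. This gives smoothness in time up to $t=0$. Finally $\Gamma_T^\pm=\Gamma^\pm\times(0,T)$, and we may take $\breve\omega=b(t)$. \qed

\subsection{The evolution during one stage}

In the original units, let $\mathcal B_j=\{|z'|\leqslant5L_j,\ 0<z_n\leqslant3g_jL_j\}$. A function $\omega$ on $\Omega$ is called a \emph{$j$-state of level $\lambda\in[0,2]$} if
\[
0\leqslant\omega\leqslant2\beta_j,\qquad\int_{\Omega\setminus\mathcal B_j}\omega\,dx\leqslant L_j^{2n},\qquad\int_\Omega\omega\,dx=\lambda\,m_jL_j^n .
\]

\begin{lemma}\label{lem8}
Let $\omega$ be the solution in stage $j$, given by Theorem \ref{teo1}, that starts from a $(j+1)$-state of level $\lambda$. Then $\omega,\bar\omega\leqslant2\beta_j$, and $\omega(t_j)$ is a $j$-state. Its level is at most $\theta_0$ if $\lambda\leqslant\theta_0$, and at least $\frac12$ if $\lambda\geqslant\frac12$.
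\end{lemma}

\pf The bound by $2\beta$ follows from (\ref{bound}) with $\aleph=\beta$, since $a$ is small.

\smallskip
\emph{A) The equation of motion.} We split the measure $\Pi$ of Lemma \ref{lem4} according to the origin of the particles. \emph{Old} particles start in $\mathcal B_{j+1}$ at the initial time. \emph{New} particles correspond to the part $\beta\dot\sigma_0F\,dz'dt$ of the inflow $a^-b\,dS\,dt$. Old and new particles are called \emph{regular}.

Since $b=0$ while $\alpha^{str}$ acts, the remaining particles either start outside $\mathcal B_{j+1}$ or enter through the term $ea_0$. In the original units their mass is at most $L_{j+1}^{2n}+CL^{3n}\leqslant L^{2n}$. Likewise, the mass that leaves $\Omega$ outside the support of $\alpha_j$ is at most $L^{2n}$. In the units of the stage, which we use from now on, both bounds read $L^n$.

Put $D(t)=\operatorname{diag}(A^{-1},\dots,A^{-1},A^{n-1})$ and $\zeta=D^{-1}z$. Note that $\det D=1$ and $\dot DD^{-1}=-(\dot A/A)S$. Suppose that up to some time all regular particles stay in
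\begin{equation}\label{slab}
|\zeta'|\leqslant3,\qquad\zeta_n\leqslant3g .
\end{equation}
They then lie in $\{|z|\leqslant7\}$ and do not meet the support of $\alpha^{str}$. Let $f\leqslant2\beta$ be their density.

The other particles and the term $ea_0$ generate a velocity $O(L)$, by (\ref{small}). Lemma \ref{lem5}, applied in the original units with $r=4L^{7/10}$, replaces the velocity generated by $f$ and $\alpha_j$ with its half-space version. The error, in the present units, is at most $\Lambda L^{9/40}$. By (\ref{W}), $U_\Gamma[\alpha^{str}]=-(\dot A/A)Sz+O(\Lambda L^{1/5})$. The sum of these errors is at most $L^{1/6}\leqslant g^3$, and $|D^{-1}|\leqslant1/g$. Therefore every regular particle satisfies
\begin{equation}\label{ode}
\dot\zeta=D^{-1}\bigl(U[f]+U_\Gamma[\alpha^{in}+\alpha^{out}]\bigr)(D\zeta)+O(g^2).
\end{equation}

\smallskip
\emph{B) Confinement.} By (\ref{slab}) and Lemma \ref{lem6}, 1), we have $|U[f]|\leqslant\Lambda\beta A^{n-1}g$. The contribution of $U[f]$ to (\ref{ode}) is thus at most
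\begin{equation}\label{crude}
\Lambda\beta A^ng\leqslant\Lambda\beta\xi\quad\text{for }\dot\zeta',\qquad\qquad\Lambda\beta g\quad\text{for }\dot\zeta_n .
\end{equation}
The functions $\alpha^{in}$ and $\alpha^{out}$ act only in $[0,\tau]$ and $[3\tau,4\tau]$, where $A=1$ and $A=\frac12$ respectively. On these two intervals, Lemma \ref{lem6}, 3) and $g\leqslant\beta\rho$ give
\begin{equation}\label{film}
|\dot z'|\leqslant\Lambda g=o(\rho),\qquad\dot z_n=-(\alpha^{in}+\alpha^{out})(z',t)+O(\Lambda\beta g).
\end{equation}

Old particles start in $\{|\zeta'|\leqslant5\delta,\ \zeta_n\leqslant g\}$, and new ones start on the support of $F$. By (\ref{crude}) and (\ref{film}), the coordinate $\zeta'$ changes by at most $\Lambda\beta\xi=o(\delta)$, and $\zeta_n$ increases by at most $g+o(g)$. So the regular particles stay in $\{|\zeta'|\leqslant2,\ \zeta_n\leqslant\frac52g\}$. All particles have a common Lipschitz bound in time. By continuity, (\ref{slab}) holds throughout the stage.

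At the final time $A=\frac12$, so the surviving regular particles lie in $\mathcal B_j$. The total mass is at most $2m_-+(1+o(1))m+L^n\leqslant2m$. Hence $\omega(t_j)$ is a $j$-state.

\smallskip
\emph{C) Injection.} To a new particle that enters at the point $y'$ at time $t^-$ we assign the label
\[
Y=\bigl(y',\,(1-\sigma_0(t^-))F(y')\bigr).
\]
The labels are distributed with density $f^0$. Integrate (\ref{film}) over $[t^-,\tau]$ and use $\Lip F\leqslant Cg/\rho$. At time $\tau$ we get
\begin{equation}\label{inj}
|\zeta'-Y'|\leqslant\Lambda g=o(\rho),\qquad|\zeta_n-Y_n|\leqslant\Lambda\beta g .
\end{equation}
By (\ref{crude}) and $A^ng\leqslant\xi$, it follows that for $t\in[\tau,3\tau]$
\begin{equation}\label{close}
|z-DY|\leqslant\Lambda\beta\xi/A .
\end{equation}

\smallskip
\emph{D) Contraction and expansion.} Consider a new particle that is still in $\overline\Omega$ at time $3\tau$ and whose label belongs to the drop with an inner centre $c$. Write $f=f^{new}+f^{old}$. On $[\tau,3\tau]$,
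\[
\dot\zeta'=A\,U'[f^{new}](z)+A\,U'[f^{old}](z)+O(g^2).
\]

We first compute the effect of the new particles. Compare their positions with the points $DY$, using (\ref{close}) and Lemma \ref{lem6}, 2). Those that have already left $\Omega$ have mass at most $L^n$, and they are accounted for by (\ref{small}). By (\ref{rho}),
\[
A\bigl|U[f^{new}](z)-U[f^0\circ D^{-1}](DY)\bigr|\leqslant\Lambda\beta^2\xi+CAL=o(\rho).
\]
Now split $f^0=(f^0-f_c^0)+f_c^0$. Since $c$ is inner, the first part is invariant under $y'\mapsto2c-y'$. So its tangential velocity vanishes at the point $D(c,Y_n)$. This point is within distance $\rho/A$ of $DY$. By Lemma \ref{lem6}, 2), the first part contributes at most $\Lambda\beta\rho=o(\rho)$ to $\dot\zeta'$.

By the homogeneity of $\mathcal K$, the second part contributes
\[
A^n\int\mathcal K'\bigl((Y',A^nY_n),(y',A^ny_n)\bigr)f_c^0(y)\,dy .
\]
Here $|y'-c|\geqslant\kappa-\rho$, and $(Y',A^nY_n)$ is within distance $2\xi$ of $(c,0)$. Replacing this point by $(c,0)$ produces an error of at most $CA^nm\xi$. The time integral of this error is at most $CIm\xi\leqslant CR\xi\rho=o(\rho)$, by (\ref{R}) and (\ref{rho}). In view of (\ref{dc}), the displacement of $\zeta'$ caused by the new particles is $d_c+o(\rho)$.

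Next, the old particles cause the displacement
\[
w=\int_\tau^{3\tau}A^n\int\mathcal K'(Az,Ay)f^{old}(y,t)\,dy\,dt .
\]
We have $Az=(\zeta',A^n\zeta_n)$. By part B), this point is within $o(1)$ of $Q\times\{0\}$, while $Ay$ is within $o(1)$ of $0$ on the support of $f^{old}$. The mass of $f^{old}$ lies between $\lambda m_--2L^n$ and $\lambda m_-$. From (\ref{c12}), (\ref{R}) and the definition of $\rho$ we get
\begin{equation}\label{w}
w_1\geqslant20\lambda\rho-o(\rho),\qquad|w|\leqslant20\lambda\rho\,c_2/c_1 .
\end{equation}
Combining these results with (\ref{inj}) and (\ref{film}), we see that for as long as the particle exists in $[3\tau,4\tau]$,
\begin{equation}\label{pos}
z'/2-c-d_c=(Y'-c)+w+o(\rho),\qquad|Y'-c|\leqslant\rho .
\end{equation}
All the errors are uniform with respect to the particle and the initial state.

\smallskip
\emph{E) Removal.} Let $\lambda\leqslant\theta_0$. Then $|w|\leqslant\rho/2$, and (\ref{pos}) gives $|z'/2-c-d_c|\leqslant2\rho$. So $\alpha^{out}=4g\dot\sigma_3$ along the trajectory. By (\ref{film}), $z_n$ would decrease by $4g-o(g)$ on $[3\tau,4\tau]$, although $z_n\leqslant3g$. Hence the particle leaves $\Omega$ before the end of the stage. Among the regular particles, only old ones and those from drops that are not inner can remain. The final mass is at most
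\[
2m_-+\bigl(\theta_0/2+o(1)\bigr)m+L^n\leqslant\theta_0m .
\]

Let $\lambda\geqslant\frac12$. Then (\ref{w}) and (\ref{pos}) give $8\rho\leqslant|z'/2-c-d_c|\leqslant C\rho$. The particle therefore avoids the sink with index $c$. It avoids the other sinks as well, since $\rho$ and all the $d_c$ are $o(s)$. Thus all particles from inner drops survive, except for a mass of at most $L^n$. The final mass is at least $(1-\theta_0/2-o(1))m\geqslant m/2$. \qed

\section{Limit transition}\label{sec6}

In this section we prove Theorem \ref{teo3}, with the data of Lemma \ref{lem7}.

For $J>j_0$, let $f_J$ be the function $f^0$ of stage $J$, written in the original units. It is a $J$-state of level $1+o(1)$. For $\vartheta\in[0,1]$, let $\omega^{J,\vartheta}$ be the weak solution on $[t_J,T]$ with initial value $\vartheta f_J$, obtained by applying Theorem \ref{teo1} in each stage and then on $[t_{j_0},T]$. By Lemma \ref{lem8} and induction, $\omega^{J,\vartheta}(t_j)$ is a $j$-state for $j_0\leqslant j\leqslant J$, and
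\begin{equation}\label{last}
0\leqslant\omega^{J,\vartheta},\ \bar\omega^{J,\vartheta}\leqslant2\beta_j\quad\text{in stage }j,\qquad j_0\leqslant j<J .
\end{equation}
By (\ref{bound}), these solutions are uniformly bounded on $[t_{j_0},T]$ as well.

Lemma \ref{lem8} also shows that the level of $\omega^{J,\vartheta}(t_{j_0})$ is at most $\theta_0<\frac14$ for $\vartheta=0$, and at least $\frac12$ for $\vartheta=1$. On $[t_J,T]$ the function $a$ is uniformly Lipschitz in $x$. So, by Theorem \ref{teo2}, this level is a continuous function of $\vartheta$. Given any $\lambda\in[\frac14,\frac12]$, we can therefore choose $\vartheta_J$ for which the level equals $\lambda$.

We let $J\to\infty$, apply Lemma \ref{lem2} on each interval $[t_j,T]$, and take a diagonal subsequence. The limit $\omega^\lambda$ satisfies (\ref{weak}) for $0<t_0<t_1\leqslant T$, together with the bounds (\ref{last}) for all $j\geqslant j_0$. In particular $\|\omega^\lambda(t)\|_\infty\to0$ as $t\to0$. Hence $\omega^\lambda$ is a nonnegative weak solution on $[0,T]$ with $\omega_0=0$. Finally,
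\[
\int_\Omega\omega^\lambda(x,t_{j_0})\,dx=\lambda\,m_{j_0}L_{j_0}^n ,
\]
so the solutions $\omega^\lambda$, $\lambda\in[\frac14,\frac12]$, are all different. \qed

\end{document}
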